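\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sV}{\mathscr{V}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\der}{\mathbf{D}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\LL}{\mathrm{L}}
\DeclareMathOperator{\send}{\mathscr{E}\!\mathit{nd}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Cubic fourfolds containing a plane]{A short proof of Moschetti's theorem on cubic fourfolds containing a plane}
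\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moschetti showed that the Kuznetsov component of a cubic fourfold containing a plane is the derived category of a twisted K3 surface even when the discriminant sextic has nodes. We give an elementary proof. On an \'etale cover of the plane, three $2\times2$ matrices identify the even Clifford algebra with the endomorphisms of a rank two bundle on the resolved double cover. If the cover has a single point over each node, the sheaf of these endomorphisms descends to the required Azumaya algebra.
\end{abstract}
\maketitle

\section{Introduction}

Let $Y\subset\P^5$ be a \emph{cubic fourfold}, that is, a smooth complex cubic hypersurface. Its Kuznetsov component $\T_Y$ is defined by the semiorthogonal decomposition
\[
\der^b(Y)=\langle \T_Y,\sO_Y,\sO_Y(1),\sO_Y(2)\rangle .
\]
Suppose that $Y$ contains a plane $A$. Projection from $A$ makes the blow-up $Y^+$ of $Y$ along $A$ into a fibration in quadric surfaces $\pi\colon Y^+\to B=\P^2$, and this fibration has a sheaf of even Clifford algebras $\B_0$. The singular fibres lie over a sextic $C\subset B$, which has at worst nodes \cite[Proposition 1.2]{Be}. Let $f\colon S\to B$ be the double cover branched along $C$, let $\tau\colon S^+\to S$ be its minimal resolution, which is a K3 surface, and put $k=f\circ\tau$.

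When $C$ is smooth, $\B_0$ is the direct image of an Azumaya algebra $\tilde\B_0$ on $S$, and Kuznetsov proved that $\T_Y\cong\der^b(S,\tilde\B_0)$ \cite[Theorem 4.3]{K10}. Over a node of $C$ the quadric breaks into two planes and $\tilde\B_0$ is no longer Azumaya. Moschetti found a substitute for it on $S^+$.

\begin{teor}[{\cite[Theorem 1.2]{Mo}}]\label{thm:main}
Let $Y$ be a cubic fourfold containing a plane, with nodal sextic $C$. There are an Azumaya algebra $\A$ on $S^+$, an isomorphism of $\sO_B$-algebras $k_*\A\cong\B_0$, and an exact equivalence
\[
\T_Y\cong\der^b(S^+,\A).
\]
Moreover, $\RR^ik_*\A=0$ for $i>0$.
\end{teor}

We know of three earlier approaches. Moschetti realizes $Y$ as a hyperplane section of a cubic fivefold and restricts to $B$ a construction of Kuznetsov over $\P^3$. That construction \cite{K14} uses a flip of the relative scheme of lines and the relative minimal model program. Xie \cite[Theorem 5.10, Example 6.2]{Xie} stays over $B$, and turns the relative scheme of lines into a smooth conic bundle over $S^+$ by a blow-up and a contraction. Cheng and Olander \cite[Theorem 8.10]{CO} obtain the twisted K3 surface from a moduli stack of spinor sheaves, and the equivalence from a descent theorem for Fourier--Mukai functors. The last two papers also treat much more general quadric fibrations.

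The proof below needs no auxiliary fivefold, scheme of lines, contraction theorem or moduli stack. On an \'etale cover $U$ of $B$, the surface $S^+$ becomes a hypersurface $Z\subset U\times\P^1$, and $\B_0$ becomes the direct image of $\send(\sO_Z\oplus\sO_Z(1))$. This local description is due to Xie \cite[Section 2.3, Theorem 4.4]{Xie}, who obtains it from Clifford ideals; we verify it by writing down three matrices. The idea of gluing such local descriptions is suggested in \cite{Xie} and is carried out in \cite{CO} by means of the stack. Our observation is that here the \emph{algebras} glue with no further work. Away from the nodes they all agree with $\tilde\B_0$, and if $U$ has just one point over each node, nothing has to be glued over the nodes. The equivalence is then $\RR k_*$, by the tilting argument familiar from the McKay correspondence and from flops \cite{KV,Br,VdB}.

\medskip
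\textbf{The plan of the paper.} Section \ref{sec:prel} lists the general facts that we use. In Section \ref{sec:geo} we choose the cover $U$ and recall, with proof, Kuznetsov's equivalence $\T_Y\cong\der^b(B,\B_0)$. Section \ref{sec:nodal} contains the construction of $\A$ (Proposition \ref{prop:azumaya}) and the proof of Theorem \ref{thm:main}. The ground field is $\mathbb C$.

\section{Preliminaries}\label{sec:prel}

\subsection{Quadric fibrations and Clifford algebras}
Let $q\colon\E\to\sL$ be a quadratic form on a vector bundle of rank four over a smooth variety $B$, with values in a line bundle. Its even Clifford algebra $\B_0$ is a sheaf of $\sO_B$-algebras whose formation commutes with base change. Where $\sL$ is trivialized and $\E$ has a basis $e_0,\dots,e_3$, it is the even part of $T(\E)/(e\otimes e-q(e))$, and it has the basis
\begin{equation}\label{eq:basis}
1,\qquad e_ie_j\quad(i<j),\qquad e_0e_1e_2e_3 .
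\end{equation}

\begin{teor}[{\cite[Theorem 4.2]{K08}}]\label{thm:quadric}
Suppose that $q$ is nonzero at every point of $B$, and let $\pi\colon Q\to B$ be its zero scheme in $\P_B(\E)$. Then
\[
\der^b(Q)=\langle\der^b(B,\B_0),\ \pi^*\der^b(B),\ \pi^*\der^b(B)\otimes\sO_{Q/B}(1)\rangle .
\]
\end{teor}

\subsection{Azumaya algebras and twisted derived categories}\label{sec:twisted}
A coherent sheaf of algebras is Azumaya if it is \'etale locally of the form $\send(\sV)$ for a nonzero vector bundle $\sV$. By Morita equivalence, every coherent right $\send(\sV)$-module has the form $G\otimes\sV^*$ for a coherent sheaf $G$.

For a coherent sheaf of algebras $\A$ on a projective variety $X$, we write $\der^b(X,\A)$ and $\der^-(X,\A)$ for the bounded and the bounded above derived categories of coherent right $\A$-modules. Let $k\colon X\to B$ be a morphism of projective varieties and $\B\to k_*\A$ a homomorphism of $\sO_B$-algebras, with $\A$ and $\B$ locally free of finite rank. Then $\RR k_*\colon\der^-(X,\A)\to\der^-(B,\B)$ is the usual derived direct image on underlying complexes of sheaves. It has a left adjoint $\LL k^*$, derived from $G\mapsto k^*G\otimes_{k^*\B}\A$; see \cite[Section 2.1]{K08}.

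\subsection{Blow-ups and mutations}\label{sec:mut}
Let $\sigma\colon X^+\to X$ be the blow-up of a smooth projective variety along a smooth subvariety $A$ of codimension two. Let $i\colon D\to X^+$ be the exceptional divisor and $p\colon D\to A$ the projection. Orlov's formula \cite{Or} states that
\[
\der^b(X^+)=\langle\sigma^*\der^b(X),\ i_*p^*\der^b(A)\rangle .
\]
We also use a standard consequence of mutations \cite[Section 2.2]{K10}, which we call \emph{rotation}. If $\der^b(X)=\langle\T,E_1,\dots,E_n\rangle$ with the $E_i$ exceptional, then
\[
\der^b(X)=\langle E_1,\T',E_2,\dots,E_n\rangle=\langle\T',E_2,\dots,E_n,E_1\otimes\omega_X^{-1}\rangle
\quad\text{with }\T'\cong\T .
\]

\section{The geometric setting}\label{sec:geo}

We return to the notation of the introduction. The blow-up $Y^+$ is smooth. It is the zero scheme in $\P_B(\E)$ of a quadratic form $q\colon\E\to\sO_B(1)$ on $\E=\sO_B^{3}\oplus\sO_B(-1)$, and $C=\{\det q=0\}$ \cite[Lemma 4.1]{K10}. At a point where $q$ has corank $r$, its determinant vanishes to order at least $r$. Since $C$ is nodal, the corank is everywhere at most two, and the set $B_2$ where it equals two is finite. Put $B^\circ=B\smallsetminus B_2$.

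\begin{lemma}\label{lem:cover}
There is a surjective \'etale morphism $U=\Spec R\to B$ such that each point of $B_2$ has exactly one preimage and, in suitable trivializations over $U$,
\begin{equation}\label{eq:normal}
q(y_0e_0+\dots+y_3e_3)=-y_0^2+ay_1^2+by_1y_2+cy_2^2+y_3^2,\qquad a,b,c\in R .
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in B$ be a closed point. As $q$ has rank at least two at $x$, we can complete two squares near $x$. This writes $q$ as $\lambda y_0^2+\mu y_3^2$ plus a form in $y_1,y_2$, with $\lambda,\mu$ invertible. Adjoining $\sqrt{-\lambda}$ and $\sqrt\mu$ gives an \'etale neighbourhood $(U_x,x')$ of $x$ on which \eqref{eq:normal} holds. Shrink it to an affine neighbourhood of $x'$ in which no point other than $x'$ lies over $B_2$. Finitely many of the $U_x$ cover $B$, and we take their disjoint union.
\end{proof}

The preimages of $C$ and $B_2$ in $U$ are $\{b^2-4ac=0\}$ and $\{a=b=c=0\}$ respectively.

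The next equivalence is established in the proof of \cite[Theorem 4.3]{K10}. That theorem is stated under the assumption $B_2=\emptyset$, so we give a condensed form of Kuznetsov's argument to show that the assumption is not used.

\begin{prop}[Kuznetsov]\label{prop:kuz}
There is an exact equivalence $\T_Y\cong\der^b(B,\B_0)$.
\end{prop}

\begin{proof}
Let $H$ and $h$ be the pullbacks to $Y^+$ of the hyperplane classes of $\P^5$ and $B$. The exceptional divisor is $D=H-h$, and $-K_{Y^+}=2H+h$. Orlov's formula gives
\[
\der^b(Y^+)=\langle\T_Y,\sO,\sO(H),\sO(2H),\sO_D,\sO_D(H),\sO_D(2H)\rangle .
\]
The space $\Ext^\bullet(\sO(jH),\sO_D(iH))=H^\bullet(A,\sO_A(i-j))$ is zero for $0\le i<j\le2$ and is $\mathbb C$ for $i=j$. So we may move each $\sO_D(iH)$ next to $\sO(iH)$ and mutate it to the left, obtaining $\sO(iH-D)$ up to shift. This gives the first of the following decompositions, and Theorem \ref{thm:quadric} gives the second:
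\begin{align*}
\der^b(Y^+)&=\langle\T_Y,\sO(h-H),\sO,\sO(h),\sO(H),\sO(H+h),\sO(2H)\rangle,\\
\der^b(Y^+)&=\langle\der^b(B,\B_0),\sO(-h),\sO,\sO(h),\sO(H),\sO(H+h),\sO(H+2h)\rangle .
\end{align*}
Rotation replaces $\sO(h-H)$ by $\sO(H+2h)$ in the first, and $\sO(-h)$ by $\sO(2H)$ in the second. Hence both categories are equivalent to the right orthogonal of the same six line bundles.
\end{proof}

\section{The Azumaya algebra for a nodal sextic}\label{sec:nodal}

Fix $U$ as in Lemma \ref{lem:cover}, let $u,v$ be homogeneous coordinates on $\P^1$, and set
\[
g=av^2-buv+cu^2,\qquad Z=\{g=0\}\subset U\times\P^1 .
\]
The projection $Z\to U$ is finite over $B^\circ$, and its fibres over $B_2$ are lines. On $Z$ consider the algebra
\[
\M=\send(\sO_Z\oplus\sO_Z(1))=\begin{pmatrix}\sO_Z&\sO_Z(-1)\\ \sO_Z(1)&\sO_Z\end{pmatrix}.
\]
We begin with the explicit form of Xie's local description. The presentation used in the proof is a specialization of that of the conifold algebra; compare \cite[Section 5]{LS}.

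\begin{lemma}\label{lem:matrices}
There is an isomorphism of $R$-algebras $\rho\colon H^0(U,\B_0|_U)\to H^0(Z,\M)$, and $H^i(Z,\M)=0$ for $i>0$. The centre of $H^0(Z,\M)$ is
\[
H^0(Z,\sO_Z)\cong R[w]/(w^2-b^2+4ac).
\]
\end{lemma}

\begin{proof}
Define sections $s,t$ of $\sO_Z(-1)$ by giving their values on the charts $u\ne0$ and $v\neq0$:
\[
s=\Bigl(\frac au,\ \frac{bv-cu}{v^2}\Bigr),\qquad t=\Bigl(\frac{bu-av}{u^2},\ \frac cv\Bigr).
\]
The two entries differ by $g/(uv^2)$ for $s$ and by $-g/(u^2v)$ for $t$, so they agree on $Z$. On each chart of $Z$ one reads off
\begin{equation}\label{eq:factor}
us=a,\qquad vs+ut=b,\qquad vt=c .
\end{equation}
For $n=-1,0,1$, the sequence $0\to\sO(n-2)\xrightarrow{g}\sO(n)\to\sO_Z(n)\to0$ on $\P^1_R$ shows that $\sO_Z(n)$ has no higher cohomology. Hence neither has $\M$. It also gives an exact sequence
\[
0\to H^0(\P^1_R,\sO(n))\to H^0(Z,\sO_Z(n))\xrightarrow{\ \delta\ }H^1(\P^1_R,\sO(n-2))\to0 .
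\]
By the differences just computed, in \v Cech cohomology we have $\delta(s)=1/(uv^2)$, $\delta(t)=-1/(u^2v)$ and $\delta(vs)=-\delta(ut)=1/(uv)$. Up to sign, these are the standard bases of $H^1(\sO(-3))$ and $H^1(\sO(-2))$. We obtain the following bases over $R$:
\begin{equation}\label{eq:sections}
\begin{gathered}
\{u,v\}\ \text{ for }H^0(\sO_Z(1)),\qquad \{s,t\}\ \text{ for }H^0(\sO_Z(-1)),\\
\{1,vs\}\ \text{ or }\ \{1,ut\}\ \text{ for }H^0(\sO_Z).
\end{gathered}
\end{equation}

In the Clifford algebra put $\gamma_i=e_0e_i$ for $i=1,2,3$. By \eqref{eq:normal} we have $\gamma_i\gamma_j=e_ie_j$. Thus $\gamma_3$ anticommutes with $\gamma_1$ and $\gamma_2$, and
\[
\gamma_1^2=a,\qquad\gamma_1\gamma_2+\gamma_2\gamma_1=b,\qquad\gamma_2^2=c,\qquad\gamma_3^2=1 .
\]
These relations reduce every word in the $\gamma_i$ to a combination of the monomials $\gamma_3^i\gamma_1^j\gamma_2^l$ with $i,j,l\in\{0,1\}$, which are the basis \eqref{eq:basis} up to sign. So they are defining relations for $H^0(U,\B_0|_U)$, and by \eqref{eq:factor} there is a homomorphism $\rho$ with
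\[
\rho(\gamma_1)=\begin{pmatrix}0&s\\u&0\end{pmatrix},\qquad
\rho(\gamma_2)=\begin{pmatrix}0&t\\v&0\end{pmatrix},\qquad
\rho(\gamma_3)=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The eight products $\frac12(1\pm\gamma_3)\,m$, with $m=1,\ \gamma_1\gamma_2,\ \gamma_1,\ \gamma_2$, form another basis of $H^0(U,\B_0|_U)$. For the sign $+$, their images have second row zero and first rows $(1,0)$, $(vs,0)$, $(0,s)$, $(0,t)$. For the sign $-$, they have first row zero and second rows $(0,1)$, $(0,ut)$, $(u,0)$, $(v,0)$. By \eqref{eq:sections} these images form a basis of $H^0(Z,\M)$, so $\rho$ is an isomorphism.

A central matrix commutes with $\rho(\gamma_3)$, so it is diagonal. It also commutes with $\rho(\gamma_1)$ and $\rho(\gamma_2)$, so the difference of its diagonal entries is killed by $u$ and $v$, and is therefore zero. Hence the centre is $H^0(Z,\sO_Z)$. This has the basis $1,w$ with $w=2vs-b=vs-ut$, and $w^2=b^2-4ac$ by \eqref{eq:factor}.
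\end{proof}

Taking centres commutes with flat base change. The lemma therefore shows that the relative spectrum of the centre of $\B_0$ is a flat double cover of $B$ with branch divisor $C$. The plane has only one such cover, so we identify it with $S$. Then $\B_0=f_*\tilde\B_0$ for a coherent $\sO_S$-algebra $\tilde\B_0$. Through $\rho$, the scheme $S_U=S\times_BU$ is identified with $\Spec H^0(Z,\sO_Z)$, and the pullback of $\tilde\B_0$ to $S_U$ with the direct image of $\M$ under the natural map $Z\to S_U$.

\begin{lemma}\label{lem:resolution}
The map $Z\to S_U$ is an isomorphism over $B^\circ$, and $Z\cong S^+\times_BU$ as schemes over $S_U$.
\end{lemma}

\begin{proof}
The first claim holds because $Z\to S_U\to U$ is the Stein factorization and $Z\to U$ is finite over $B^\circ$. Since $Z$ has pure dimension two, the finitely many lines over $B_2$ contain none of its components. So $Z\to S_U$ is proper and birational.

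We have $g=q(ve_1-ue_2)$, so $Z$ is the subscheme $\{y_0=y_3=0\}$ of $Y^+\times_BU$. The derivatives of \eqref{eq:normal} with respect to $y_0$ and $y_3$ vanish along this subscheme. A singular point of $Z$ would thus be a singular point of $Y^+\times_BU$, and so $Z$ is smooth. By adjunction $\omega_Z$ is the pullback of $\omega_U$, so no $(-1)$-curve is contracted by $Z\to S_U$. Hence $Z$ is the minimal resolution of $S_U$. So is $S^+\times_BU$, because $U\to B$ is \'etale, and the minimal resolution is unique.
\end{proof}

From now on we regard $Z$ as an \'etale cover of $S^+$.

\begin{prop}\label{prop:azumaya}
The algebra $\M$ descends to an Azumaya algebra $\A$ on $S^+$ such that $k_*\A\cong\B_0$ as $\sO_B$-algebras and $\RR^ik_*\A=0$ for $i>0$.
\end{prop}

\begin{proof}
By adjunction, $\rho$ gives a homomorphism of $\sO_Z$-algebras
\[
\varphi\colon(\tau^*\tilde\B_0)|_Z\longrightarrow\M .
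\]
It is an isomorphism over $B^\circ$, because $Z\to S_U$ is one there.

The diagonal of $U\times_BU$ is open, since $U\to B$ is \'etale. It contains every point lying over $B_2$, since each point of $B_2$ has only one preimage in $U$. By base change, $Z\times_{S^+}Z$ is the union of two open subsets: the diagonal and the preimage of $B^\circ$. Let $p_1,p_2$ be its projections to $Z$, and define an isomorphism of algebras $\theta\colon p_1^*\M\to p_2^*\M$ by
\[
\theta=\mathrm{id}\ \text{ on the diagonal},\qquad
\theta=p_2^*\varphi\circ(p_1^*\varphi)^{-1}\ \text{ over }B^\circ .
\]
The two definitions agree where both apply. The second formula shows that $\theta$ satisfies the cocycle condition over $B^\circ$. The condition then holds everywhere, because $\M$ is locally free and the preimage of $B^\circ$ is dense in the smooth scheme $Z\times_{S^+}Z\times_{S^+}Z$, which is \'etale over $S^+$. Also, $\theta\circ p_1^*\varphi=p_2^*\varphi$ on both open subsets.

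By \'etale descent, $\M$ descends to an algebra $\A$ on $S^+$, and $\varphi$ descends to a homomorphism $\tau^*\tilde\B_0\to\A$. The algebra $\A$ is Azumaya since $\A|_Z=\M$. The adjoint map $\tilde\B_0\to\tau_*\A$ gives a homomorphism of algebras $\B_0\to k_*\A$. By flat base change its pullback to $U$ is $\rho$, and the pullback of $\RR^ik_*\A$ is the sheaf associated with $H^i(Z,\M)$. As $U\to B$ is faithfully flat, Lemma \ref{lem:matrices} finishes the proof.
\end{proof}

\begin{prop}\label{prop:equivalence}
The functor $\RR k_*\colon\der^b(S^+,\A)\to\der^b(B,\B_0)$ is an equivalence.
\end{prop}

\begin{proof}
We first show that a coherent right $\A$-module $F$ with $\RR k_*F=0$ is zero. By Morita equivalence, $F|_Z\cong G\oplus G(-1)$ as an $\sO_Z$-module, for some coherent sheaf $G$. By flat base change, all cohomology groups of $G$ and $G(-1)$ vanish. The Euler sequence of $\P^1$ is locally split, so it gives exact sequences
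\[
0\to G(n-1)\to G(n)^{\oplus2}\to G(n+1)\to0 .
\]
By induction, all cohomology groups of $G(n)$ vanish for every $n\ge0$. But $U$ is affine, so $G(n)$ is globally generated for large $n$. Thus $G=0$, and $F=0$.

Now let $F\in\der^-(S^+,\A)$. The fibres of $k$ have dimension at most one, so the hypercohomology spectral sequence reduces to exact sequences
\[
0\to\RR^1k_*\sH^{i-1}(F)\to\sH^i(\RR k_*F)\to k_*\sH^i(F)\to0 .
\]
Applying the first paragraph to $\sH^i(F)$, we get
\begin{equation}\label{eq:detect}
\sH^i(\RR k_*F)=\sH^{i+1}(\RR k_*F)=0\quad\Longrightarrow\quad\sH^i(F)=0 .
\end{equation}

Consider the adjoint pair $(\LL k^*,\RR k_*)$ of Section \ref{sec:twisted}. Every object of $\der^-(B,\B_0)$ is represented by a bounded above complex of finite sums of modules $\B_0(n)$. The pullback of $\B_0(n)$ is $\A\otimes k^*\sO_B(n)$. By Proposition \ref{prop:azumaya} and the projection formula, this sheaf is $k_*$-acyclic with direct image $\B_0(n)$. As $k_*$ has finite cohomological dimension, both functors can be computed term by term, and the unit $\mathrm{id}\to\RR k_*\LL k^*$ is an isomorphism.

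It follows that $\RR k_*$ kills the cone of the counit $\LL k^*\RR k_*F\to F$. This cone is zero by \eqref{eq:detect}, so $\RR k_*$ is an equivalence $\der^-(S^+,\A)\to\der^-(B,\B_0)$. If $F$ is bounded then so is $\RR k_*F$, and the converse holds by \eqref{eq:detect}. The equivalence therefore restricts to the bounded categories.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:azumaya} provides the Azumaya algebra $\A$ and computes its direct images. Propositions \ref{prop:kuz} and \ref{prop:equivalence} give exact equivalences
\[
\T_Y\cong\der^b(B,\B_0)\cong\der^b(S^+,\A).\qedhere
\]
\end{proof}

\end{document}
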